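\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assP}{Assumption P}
\newtheorem*{assN}{Assumption N}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Time Periodic Solutions to the Bidomain Equations]{Strong Time Periodic Solutions to the Bidomain Equations: A Short Proof by Commuting Semigroups}
\author{Claude}
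\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the bidomain equations with a nonlinearity of FitzHugh--Nagumo, Aliev--Panfilov, Rogers--McCulloch, or Allen--Cahn type. Hieber, Kajiwara, Kress, and Tolksdorf showed that a small $T$-periodic current produces a unique strong $T$-periodic solution near a stable equilibrium. A short proof of their theorem is given. After elimination of the gating variable, the linearized system is solved by integrating a product of two commuting semigroups, and one trilinear estimate controls all nonlinear terms. No maximal regularity theorem is quoted, and the restriction $1/p + n/(2q) \leq 3/4$ on the exponents disappears.
\end{abstract}

\maketitle

\section{Introduction}

The electrical activity of heart tissue occupying a domain $\Omega \subset \IR^n$ is commonly modeled by the bidomain equations
\begin{align}\tag{BDE}\label{BDE}
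\left\{
\begin{aligned}
\partial_t u + F(u,w) - \nabla \cdot (\sigma_i \nabla u_i) &= I_i, \\
\partial_t u + F(u,w) + \nabla \cdot (\sigma_e \nabla u_e) &= - I_e, \\
\partial_t w + G(u,w) &= 0,
\end{aligned}
\right.
\end{align}
with $\sigma_i \nabla u_i \cdot \nu = \sigma_e \nabla u_e \cdot \nu = 0$ on $\partial \Omega$, where $\nu$ is the outer normal. The unknowns are the intra- and extracellular potentials $u_i$ and $u_e$, their difference $u = u_i - u_e$, and the gating variable $w$. The conductivities $\sigma_i , \sigma_e$ and the applied currents $I_i , I_e$ are given. The polynomials $F$ and $G$ specify the ionic model and are listed in Section~\ref{Sec: Main}.

Well-posedness of~\eqref{BDE} was first studied by Colli Franzone and Savar\'e~\cite{CS}. Bourgault, Coudi\`ere, and Pierre~\cite{BCP} reduced the system to an evolution equation governed by the nonlocal bidomain operator $A$, and Giga and Kajiwara~\cite{GK} proved that $-A$ generates an analytic semigroup on $\LL^q(\Omega)$.

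On this basis, Hieber, Kajiwara, Kress, and Tolksdorf~\cite{HKKT} constructed strong periodic solutions in real interpolation spaces for small periodic currents; see also the thesis~\cite{Kress}. Their proof has three main parts. A periodic maximal regularity theorem is deduced from the theorem of Da Prato and Grisvard~\cite{DPG} by estimating the contribution of all earlier periods. The linearized system, a $2 \times 2$ operator matrix, is shown to be sectorial by resolvent estimates. Finally, the nonlinearity is controlled by the mixed derivative theorem, which leads to the condition $1/p + n/(2q) \leq 3/4$.

Brandt and Hieber~\cite{BH} carried the Da Prato--Grisvard approach over to quasilinear periodic problems. Giga, Kajiwara, and Kress~\cite{GKK} proved existence of periodic solutions for large currents in an $\LL^2$-setting. Hieber and Pr\"uss~\cite{HP} established a bounded $\mathrm{H}^\infty$-calculus for $A$, which makes the periodic multiplier theorem of Arendt and Bu~\cite{AB02} available. These last two results lie much deeper than what is needed here.

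The purpose of this article is a short proof of the results of~\cite{HKKT}, starting from the same two facts about $A$ (Proposition~\ref{Prop: Facts}). It rests on two observations. First, in the linearized periodic problem the gating variable can be eliminated, leaving the operator
\begin{align*}
 \eps A + H, \qquad H = \partial_t + \alpha - \kappa (\delta + \partial_t)^{-1}
\end{align*}
with constants $\alpha , \delta , \kappa$. Since $H$ acts only in time, it commutes with $A$, and at the equilibria in question $\e^{-sH}$ decays exponentially. The inverse is therefore $\int_0^\infty \e^{-sH} \e^{-s \eps A} \, \dd s$, and its maximal regularity follows from Minkowski's inequality. This one argument replaces the classical Da Prato--Grisvard theorem, its periodic extension, and the analysis of the operator matrix. Second, a cubic term can be estimated by placing two factors in $\LL^{2p}$ in time with values in $\WW^{1,q}(\Omega)$, and the third in $\LL^\infty$ in time. This replaces the mixed derivative theorem and works for all $1 \leq p < \infty$ and $q > n$.

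The individual tools are known. Lemma~\ref{Lem: Sum} is a special case of the theorem on operator sums in~\cite{DPG}. We prove it in full, by the Hardy type estimate customary in that theory; compare~\cite{DHMT}. The integral of the product semigroup is classical and is also the starting point of Haak and Kunstmann~\cite[Section~1]{HK}, who estimate it by duality. Periodic problems are treated as operator sums in~\cite{AB05}, and eliminating the second unknown is a familiar device for stationary systems of FitzHugh--Nagumo type, see~\cite{FM}. Our contribution is the reduction of the bidomain problem to these tools through the two observations above.

Section~\ref{Sec: Prelim} describes the setting and Section~\ref{Sec: Main} states the results. The linear theory is contained in Section~\ref{Sec: Linear} and the nonlinear theory in Section~\ref{Sec: Semilinear}. In Section~\ref{Sec: Proofs} it remains to check the signs in a Jacobian matrix for each model.

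\section{Preliminaries}\label{Sec: Prelim}

All Banach spaces are complex and all semigroups are strongly continuous. Let $-\mathcal{A}$ generate a bounded analytic semigroup on a Banach space $X$, so that $\| \e^{-s \mathcal{A}} \| + \| s \mathcal{A} \e^{-s \mathcal{A}} \| \leq C$ for $s > 0$. For $0 < \theta < 1$ and $1 \leq p < \infty$, the space $D_{\mathcal{A}}(\theta , p)$ consists of all $x \in X$ with
\begin{align*}
 [x]_{\theta , p} := \Big( \int_0^\infty \| s^{1 - \theta} \mathcal{A} \e^{-s \mathcal{A}} x \|_X^p \, \frac{\dd s}{s} \Big)^{1/p} < \infty
\end{align*}
and carries the norm $\| x \|_X + [x]_{\theta , p}$. Up to equivalence of norms it is the real interpolation space $(X , D(\mathcal{A}))_{\theta , p}$, see~\cite[Section~2.2]{Lun}. In particular, it contains $D(\mathcal{A})$ and depends on $\mathcal{A}$ only through $D(\mathcal{A})$.

We regard $T$-periodic functions as functions on $\IT := \IR / T \IZ$. Thus $\WW^{1,p}(\IT ; X)$ is the space of all $u \in \WW^{1,p}(0 , T ; X)$ with $u(0) = u(T)$. The Banach spaces of data and solutions are
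\begin{align*}
 \IF_{\mathcal{A}} := \LL^p(\IT ; D_{\mathcal{A}}(\theta , p)), \qquad
 \IE_{\mathcal{A}}^{\per} := \{ u \in \WW^{1,p}(\IT ; D_{\mathcal{A}}(\theta , p)) : \mathcal{A} u \in \IF_{\mathcal{A}} \},
\end{align*}
the latter with norm $\| u \|_{\WW^{1,p}(\IT ; D_{\mathcal{A}}(\theta , p))} + \| \mathcal{A} u \|_{\IF_{\mathcal{A}}}$.

Throughout, $\Omega \subset \IR^n$, $n \geq 2$, is a bounded $\CC^2$-domain and the conductivities are as follows.

\begin{assE}
The matrices $\sigma_i , \sigma_e \in \CC^1(\overline{\Omega} ; \IR^{n \times n})$ are symmetric and uniformly positive definite. On $\partial \Omega$, each of the conditions $\sigma_i \nabla u \cdot \nu = 0$ and $\sigma_e \nabla u \cdot \nu = 0$ is equivalent to $\nabla u \cdot \nu = 0$.
\end{assE}

Let $1 < q < \infty$ and $P_{av} u := u - |\Omega|^{-1} \int_\Omega u \, \dd x$. Write $A_i$ and $A_e$ for the Neumann realizations of $- \nabla \cdot \sigma_i \nabla$ and $- \nabla \cdot \sigma_e \nabla$ in $P_{av} \LL^q(\Omega)$. The bidomain operator in $\LL^q(\Omega)$ is
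\begin{align*}
 A := A_i (A_i + A_e)^{-1} A_e P_{av}, \qquad D(A) := \{ u \in \WW^{2,q}(\Omega) : \nabla u \cdot \nu = 0 \text{ on } \partial \Omega \}.
\end{align*}
It annihilates constants and commutes with complex conjugation. We quote the following two facts, which are quoted in~\cite{HKKT} as well.

\begin{proposition}\label{Prop: Facts}
Let $1 < q < \infty$ and let Assumption~E hold.
\begin{enumerate}
\item[a)] {\rm (\cite[Theorems~4.7 and~4.9]{GK})} The operator $-A$ generates a bounded analytic semigroup on $\LL^q(\Omega)$.
\item[b)] {\rm (\cite[Theorem~5.2]{Ama})} For $0 < \theta < 1/2$ and $1 \leq p < \infty$, the space $D_A(\theta , p)$ coincides, with equivalent norms, with the Besov space $\mathrm{B}^{2 \theta}_{q , p}(\Omega) = (\LL^q(\Omega) , \WW^{1,q}(\Omega))_{2 \theta , p}$.
\end{enumerate}
\end{proposition}

Since $A$ is closed, the closed graph theorem yields
\begin{align}\label{Eq: Graph}
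 \| u \|_{\WW^{2,q}} \leq C ( \| u \|_{\LL^q} + \| A u \|_{\LL^q} ) \qquad (u \in D(A)).
\end{align}

If $I_i + I_e$ and $u_e$ have mean zero, then~\eqref{BDE} is equivalent to a system for $(u , w)$ alone, with source term $I = I_i - A_i (A_i + A_e)^{-1}(I_i + I_e)$, see~\cite{BCP, GK}. As in~\cite{HKKT}, we study the periodic version of this system with an additional parameter $\eps > 0$:
\begin{align}\tag{PBDE}\label{PBDE}
\left\{
\begin{aligned}
 \partial_t u + \eps A u + F(u , w) &= I && \text{in } \IT \times \Omega, \\
 \partial_t w + G(u , w) &= 0 && \text{in } \IT \times \Omega.
\end{aligned}
\right.
\end{align}
A \emph{strong $T$-periodic solution} is a solution in the space
\begin{align*}
 \IE := \IE_A^{\per} \times \IE_w^{\per}, \qquad \text{where } \IE_w^{\per} := \WW^{1,p}(\IT ; D_A(\theta , p)).
\end{align*}
An \emph{equilibrium} is a common zero $(u_* , w_*) \in \IR^2$ of $F$ and $G$, viewed as a constant element of $\IE$.

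\section{Main results for various models}\label{Sec: Main}

In all theorems of this section we impose Assumption~E and the following condition.

\begin{assP}
The parameters satisfy $T > 0$, $1 \leq p < \infty$, $n < q < \infty$, and $0 < \theta < 1/2$.
\end{assP}

We call~\eqref{PBDE} \emph{uniquely solvable near} an equilibrium $(u_* , w_*)$ if for every sufficiently small $R > 0$ there is $C(R) > 0$ with the following property: for each $I \in \IF_A$ with $\| I \|_{\IF_A} < C(R)$, there is exactly one strong $T$-periodic solution $(u , w)$ with
\begin{align*}
 \| (u , w) - (u_* , w_*) \|_{\IE} \leq R,
\end{align*}
and this solution is real if $I$ is real.

The four theorems below are the main results of~\cite[Section~3]{HKKT}, where $1/p + n/(2q) \leq 3/4$ is required in addition. The coefficients always satisfy $0 < a < 1$ and $b , c , d , k , \eps > 0$.

\subsection{The FitzHugh--Nagumo model}
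Let
\begin{align*}
 F(u , w) = \eps^{-1} [u (u - a)(u - 1) + w], \qquad G(u , w) = b w - c u.
\end{align*}
Put $u_3 := \frac12 \big(a + 1 + \sqrt{(a + 1)^2 - 4 (a + c/b)}\big)$ and $w_3 := c u_3 / b$, and consider the condition
\begin{align}\tag{$\mathrm{S_{FN}}$}\label{SFN}
 c < b \Big( \frac{(a + 1)^2}{4} - a \Big) \quad \text{and} \quad u_3 > \frac13 \Big( a + 1 + \sqrt{(a + 1)^2 - 3 a} \Big).
\end{align}
In~\cite[Section~3]{HKKT} the first inequality is stated with $(a - 1)^2$ in place of $(a + 1)^2$, which is more restrictive.

\begin{theorem}\label{Thm: FN}
For the FitzHugh--Nagumo model,~\eqref{PBDE} is uniquely solvable near $(0 , 0)$. Under~\eqref{SFN} it is also uniquely solvable near $(u_3 , w_3)$.
\end{theorem}

\subsection{The Aliev--Panfilov model}
Let
\begin{align*}
 F(u , w) = \eps^{-1} u [k (u - a)(u - 1) + w], \qquad G(u , w) = k u (u - 1 - a) + d w.
\end{align*}

\begin{theorem}\label{Thm: AP}
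For the Aliev--Panfilov model,~\eqref{PBDE} is uniquely solvable near $(0 , 0)$.
\end{theorem}

\subsection{The Rogers--McCulloch model}
Let
\begin{align*}
 F(u , w) = \eps^{-1} u [b (u - a)(u - 1) + w], \qquad G(u , w) = d w - c u.
\end{align*}
Under the condition
\begin{align}\tag{$\mathrm{S_{RM}}$}\label{SRM}
 \varrho := \sqrt{\Big(a + 1 - \frac{c}{b d}\Big)^2 - 4 a} > \frac{c}{b d}
\end{align}
put $u_3 := \frac12 \big(a + 1 - \frac{c}{b d} + \varrho\big)$ and $w_3 := c u_3 / d$.

\begin{theorem}\label{Thm: RM}
For the Rogers--McCulloch model,~\eqref{PBDE} is uniquely solvable near $(0 , 0)$. Under~\eqref{SRM} it is also uniquely solvable near $(u_3 , w_3)$.
\end{theorem}

\subsection{The Allen--Cahn equation}
Here there is no gating variable, and unique solvability is understood with $\IE_A^{\per}$ in place of $\IE$.

\begin{theorem}\label{Thm: AC}
The equation $\partial_t u + A u = I + u - u^3$ in $\IT \times \Omega$ is uniquely solvable near $u_* = -1$ and near $u_* = 1$.
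\end{theorem}

\section{A periodic Da Prato--Grisvard theorem with a memory term}\label{Sec: Linear}

In this section $0 < \theta < 1$ and $1 \leq p < \infty$. We begin with sums of commuting generators.

\begin{lemma}\label{Lem: Sum}
Let $-B$ and $-H$ generate commuting semigroups on a Banach space $Z$. Suppose that $\e^{-sB}$ is bounded analytic and that $\| \e^{-sH} \| \leq C \e^{- \omega s}$ for some $\omega > 0$. Then for each $f \in D_B(\theta , p)$ there is exactly one $u \in D(B) \cap D(H)$ with $B u + H u = f$, and it satisfies $B u \in D_B(\theta , p)$.
\end{lemma}

\begin{proof}
The semigroup $\e^{-sH} \e^{-sB}$ decays exponentially. Hence its generator $-S$ is invertible and
\begin{align}\label{Eq: Formula}
 u := S^{-1} f = \int_0^\infty \e^{-sH} \e^{-sB} f \, \dd s.
\end{align}
For $v \in D(B)$, let $s \to 0$ in
\begin{align*}
 \frac{v - \e^{-sH} \e^{-sB} v}{s} = \e^{-sH} \, \frac{v - \e^{-sB} v}{s} + \frac{v - \e^{-sH} v}{s}.
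\end{align*}
This shows that such a $v$ lies in $D(S)$ if and only if it lies in $D(H)$, and that then $S v = B v + H v$. So $u$ is the only possible solution, and it suffices to prove that $u \in D(B)$ and $[B u]_{\theta , p} < \infty$.

Put $\varphi(s) := \| B \e^{-sB} f \|$. By H\"older's inequality,
\begin{align*}
 \int_0^\infty \| B \e^{-sH} \e^{-sB} f \| \, \dd s \leq C \int_0^\infty s^\theta \e^{- \omega s} \cdot s^{1 - \theta} \varphi(s) \, \frac{\dd s}{s} \leq C [f]_{\theta , p}.
\end{align*}
As $B$ is closed, $u \in D(B)$ and $B$ may be taken inside the integral~\eqref{Eq: Formula}. For $t > 0$, analyticity and the substitution $t + s = 2 r t$ now give
\begin{align*}
 \| B \e^{-tB} B u \| \leq C \int_0^\infty \| B^2 \e^{-(t + s) B} f \| \, \dd s
 \leq C \int_0^\infty \varphi \Big( \frac{t + s}{2} \Big) \frac{\dd s}{t + s}
 = C \int_{1/2}^\infty \varphi(r t) \, \frac{\dd r}{r}.
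\end{align*}
The function $t \mapsto t^{1 - \theta} \varphi(r t)$ has norm $r^{\theta - 1} [f]_{\theta , p}$ in $\LL^p(0 , \infty ; \dd t / t)$. By Minkowski's integral inequality,
\begin{equation*}
 [B u]_{\theta , p} \leq C [f]_{\theta , p} \int_{1/2}^\infty r^{\theta - 2} \, \dd r < \infty. \qedhere
\end{equation*}
\end{proof}

For any Banach space $Y$, the translations $\tau_s f := f(\cdot - s)$ form a group of isometries on $\LL^p(\IT ; Y)$. Its generator is $- \partial_t$ with domain $\WW^{1,p}(\IT ; Y)$. Consequently, the spectrum of $\partial_t$ is purely imaginary, and for $\delta > 0$ the operator
\begin{align}\label{Eq: K}
 K := (\delta + \partial_t)^{-1}, \qquad K f = \int_0^\infty \e^{- \delta s} \tau_s f \, \dd s,
\end{align}
is an isomorphism from $\LL^p(\IT ; Y)$ onto $\WW^{1,p}(\IT ; Y)$.

\begin{theorem}\label{Thm: Linear}
Let $- \mathcal{A}$ generate a bounded analytic semigroup on a Banach space $X$. Let $\alpha , \delta > 0$ and let $\kappa \in \IR$ satisfy $\kappa < \alpha \delta$. Then
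\begin{align*}
 \partial_t + \mathcal{A} + \alpha - \kappa K : \IE_{\mathcal{A}}^{\per} \to \IF_{\mathcal{A}}
\end{align*}
is an isomorphism.
\end{theorem}

\begin{proof}
On $Z := \LL^p(\IT ; X)$ let $(B u)(t) := \mathcal{A} u(t)$, with domain $\LL^p(\IT ; D(\mathcal{A}))$. The semigroup $\e^{-sB}$ acts as $\e^{-s \mathcal{A}}$ at each time $t$ and is bounded analytic. By Fubini's theorem, $[f]_{\theta , p}^p = \int_{\IT} [f(t)]_{\theta , p}^p \, \dd t$, so that $D_B(\theta , p) = \IF_{\mathcal{A}}$.

The spectrum of $K$ on $Z$ lies in $\{ 0 \} \cup \{ (\delta + \mathrm{i} \xi)^{-1} : \xi \in \IR \}$, and these numbers have real part in $[0 , 1 / \delta]$. Hence the bounded operator $M := \alpha - \kappa K$ has its spectrum in the half-plane
\begin{align*}
 \operatorname{Re} \lambda \geq \min \{ \alpha , \alpha - \kappa / \delta \} > 0,
\end{align*}
and $\e^{-sM}$ decays exponentially by the spectral radius formula. By~\eqref{Eq: K}, the operators $\tau_s$, $M$, and $\e^{-rB}$ commute with each other. Therefore $H := \partial_t + M$, with domain $\WW^{1,p}(\IT ; X)$, has the semigroup $\e^{-sH} = \tau_s \e^{-sM}$, and Lemma~\ref{Lem: Sum} applies.

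Thus, for $f \in \IF_{\mathcal{A}}$, the equation $\partial_t u + \mathcal{A} u + M u = f$ has exactly one solution $u$ in $D(B) \cap D(H)$, a space which contains $\IE_{\mathcal{A}}^{\per}$. Moreover, $u$ and $\mathcal{A} u$ lie in $\IF_{\mathcal{A}}$. By~\eqref{Eq: K} so does $M u$, and by the equation so does $\partial_t u$. Hence $u \in \IE_{\mathcal{A}}^{\per}$. The operator in the statement is thus bounded and bijective.
\end{proof}

\begin{remark}
The periodic Da Prato--Grisvard theorem of~\cite[Section~4]{HKKT} is the case $\kappa = 0$. Indeed, if $0 \in \rho(\mathcal{A})$, then $-(\mathcal{A} - \alpha)$ still generates a bounded analytic semigroup for small $\alpha > 0$. Applied to $\mathcal{A} - \alpha$, Theorem~\ref{Thm: Linear} shows that $\partial_t + \mathcal{A} : \IE_{\mathcal{A}}^{\per} \to \IF_{\mathcal{A}}$ is an isomorphism, and~\eqref{Eq: Formula} becomes $u(t) = \int_0^\infty \e^{-s \mathcal{A}} f(t - s) \, \dd s$.
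\end{remark}

\section{Time periodic solutions for semilinear systems}\label{Sec: Semilinear}

We return to the bidomain operator and suppose that Assumptions~E and~P hold. One estimate covers all nonlinear terms.

\begin{lemma}\label{Lem: Trilinear}
There is $C > 0$ such that for all $u_1 , u_2 \in \IE_A^{\per}$ and $z \in \IE_w^{\per}$
\begin{align*}
 \| u_1 u_2 z \|_{\IF_A} \leq C \| u_1 \|_{\IE_A^{\per}} \| u_2 \|_{\IE_A^{\per}} \| z \|_{\IE_w^{\per}}.
\end{align*}
\end{lemma}

\begin{proof}
Write $Y := D_A(\theta , p)$. Since $q > n$, we have $\WW^{1,q}(\Omega) \hookrightarrow \LL^\infty(\Omega)$. Multiplication by $v \in \WW^{1,q}(\Omega)$ is therefore bounded on $\LL^q(\Omega)$ and on $\WW^{1,q}(\Omega)$, with norm at most $C \| v \|_{\WW^{1,q}}$. By Proposition~\ref{Prop: Facts}~b) and interpolation, the same is true on $Y$. Using this twice, and H\"older's inequality in time, we get
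\begin{align*}
 \| u_1 u_2 z \|_{\LL^p(\IT ; Y)} \leq C \| u_1 \|_{\LL^{2p}(\IT ; \WW^{1,q})} \| u_2 \|_{\LL^{2p}(\IT ; \WW^{1,q})} \| z \|_{\LL^\infty(\IT ; Y)}.
\end{align*}
The last factor is controlled by the embedding $\WW^{1,p}(\IT ; Y) \hookrightarrow \LL^\infty(\IT ; Y)$. For the other two, the standard inequality $\| v \|_{\WW^{1,q}}^2 \leq C \| v \|_{\LL^q} \| v \|_{\WW^{2,q}}$, see~\cite[Theorem~5.2]{AF}, together with the same embedding and~\eqref{Eq: Graph} gives
\begin{equation*}
 \| u_j \|_{\LL^{2p}(\IT ; \WW^{1,q})}^2 \leq C \| u_j \|_{\LL^\infty(\IT ; \LL^q)} \| u_j \|_{\LL^p(\IT ; \WW^{2,q})} \leq C \| u_j \|_{\IE_A^{\per}}^2. \qedhere
\end{equation*}
\end{proof}

\begin{assN}
The functions $F$ and $G$ are real linear combinations of $1$, $u$, $u^2$, $u^3$, $w$, $u w$, and $u^2 w$.
\end{assN}

\begin{theorem}\label{Thm: General}
Let Assumptions~E, P, and~N hold. Let $(u_* , w_*)$ be an equilibrium at which the Jacobian matrix
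\begin{align*}
 \begin{pmatrix} \alpha & \beta \\ \gamma & \delta \end{pmatrix} := \begin{pmatrix} \partial_u F & \partial_w F \\ \partial_u G & \partial_w G \end{pmatrix} (u_* , w_*)
\end{align*}
satisfies
\begin{align}\tag{S}\label{S}
 \alpha > 0, \qquad \delta > 0, \qquad \beta \gamma < \alpha \delta.
\end{align}
Then~\eqref{PBDE} is uniquely solvable near $(u_* , w_*)$.
\end{theorem}

\begin{proof}
Each monomial in Assumption~N has the form $u_1 u_2 z$ with $u_1 , u_2 \in \{ 1 , u \}$ and $z \in \{ 1 , u , w \}$, and we have $1 \in \IE_A^{\per} \hookrightarrow \IE_w^{\per}$. By Lemma~\ref{Lem: Trilinear},
\begin{align*}
 \Phi : \IE \to \IF_A \times \IF_A, \qquad \Phi(u , w) := \big( \partial_t u + \eps A u + F(u , w) , \ \partial_t w + G(u , w) \big)
\end{align*}
is a continuous polynomial map, hence smooth. It vanishes at $(u_* , w_*)$. The equation $D \Phi(u_* , w_*)(v , z) = (f , g)$ reads
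\begin{align*}
 \partial_t v + \eps A v + \alpha v + \beta z = f, \qquad \partial_t z + \gamma v + \delta z = g.
\end{align*}
By~\eqref{Eq: K} with $Y = D_A(\theta , p)$, it is equivalent to
\begin{align*}
 (\partial_t + \eps A + \alpha - \beta \gamma K) v = f - \beta K g, \qquad z = K (g - \gamma v).
\end{align*}
Theorem~\ref{Thm: Linear} with $\mathcal{A} = \eps A$ and $\kappa = \beta \gamma$ shows that there is exactly one solution $(v , z) \in \IE$ for all $f , g \in \IF_A$. So $D \Phi(u_* , w_*)$ is an isomorphism.

By the inverse function theorem, for every sufficiently small $R > 0$ the map $\Phi$ is injective on the closed ball of radius $R$ around $(u_* , w_*)$, and the image of this ball contains a ball of some radius $C(R) > 0$ around $0$. Since~\eqref{PBDE} is the equation $\Phi(u , w) = (I , 0)$, existence and uniqueness follow. If $I$ is real, then $(\overline{u} , \overline{w})$ is a solution in the same ball and thus equals $(u , w)$.
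\end{proof}

\section{Proofs of the Main Theorems}\label{Sec: Proofs}

\begin{proof}[Proof of Theorems~\ref{Thm: FN}--\ref{Thm: AC}]
The Allen--Cahn equation is equivalent to~\eqref{PBDE} with $\eps = 1$, $F = u^3 - u$, and $G = w$, because $w = 0$ is the only periodic solution of $\partial_t w + w = 0$. With this convention all four models satisfy Assumption~N. By substitution, the points named in Section~\ref{Sec: Main} are equilibria. The entries of the Jacobian matrices are listed below. In the second Rogers--McCulloch row we used that $b (u_3 - a)(u_3 - 1) + w_3 = 0$.
\begin{align*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
 \text{model} & (u_* , w_*) & \eps \alpha & \eps \beta & \gamma & \delta \\ \hline
 \text{FitzHugh--Nagumo} & (0 , 0) & a & 1 & -c & b \\
 & (u_3 , w_3) & 3 u_3^2 - 2 (a + 1) u_3 + a & 1 & -c & b \\
 \text{Aliev--Panfilov} & (0 , 0) & k a & 0 & -k (a + 1) & d \\
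 \text{Rogers--McCulloch} & (0 , 0) & b a & 0 & -c & d \\
 & (u_3 , w_3) & b u_3 (2 u_3 - a - 1) & u_3 & -c & d \\
 \text{Allen--Cahn} & (\pm 1 , 0) & 2 & 0 & 0 & 1
\end{array}
\end{align*}
Condition~\eqref{SFN} says that $u_3$ is real and exceeds the larger root of $3 u^2 - 2 (a + 1) u + a$. Condition~\eqref{SRM} gives $2 u_3 - a - 1 = \varrho - c / (b d) > 0$, and in particular $u_3 > 0$. Hence $\alpha > 0$, $\delta > 0$, and $\beta \gamma \leq 0$ in every row. Thus~\eqref{S} holds and Theorem~\ref{Thm: General} applies.
\end{proof}

\begin{remark}
Since~\eqref{S} allows $\beta \gamma > 0$, Theorem~\ref{Thm: General} also covers an equilibrium for which~\cite{HKKT} gives no result. In the Aliev--Panfilov model, suppose that $d > 1$ and that $(a + 1)^2 / 4 - d a / (d - 1) = \eta^2$ for some $\eta > 0$. Then $u_* = (a + 1)/2 + \eta$, $w_* = k a / (d - 1)$ is an equilibrium with $\alpha = \beta \gamma = 2 k \eta u_* / \eps$ and $\delta = d$, so that~\eqref{S} is satisfied.
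\end{remark}

\end{document}
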